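\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Equations of log del Pezzo surfaces of index 2]
{Equations of log del Pezzo surfaces of index 2 without K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-class: 14J26; 14J10}

\begin{abstract}
G.~Kapustka and M.~Kapustka described complex log del Pezzo surfaces
of index 2 by equations in weighted projective spaces. We give a short
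proof of their theorem. We filter a graded ring of the surface by the
order of pole along the curve over the points of index 2, and read off
generators and relations. The proof needs no K3 surfaces, no Smooth
Divisor Theorem, and no classification of the surfaces in question.
\end{abstract}
\maketitle

\section*{Introduction}
Let $Z$ be a normal projective surface over $\CC$. It is called a log
del Pezzo surface if it has only quotient singularities and $-K_Z$ is
ample. It has index 1 if $K_Z$ is Cartier, and index 2 if $2K_Z$ is
Cartier but $K_Z$ is not.

In index 1, equations of these surfaces are known from the work of Du
Val \cite{DV}, Demazure \cite{D}, and Hidaka and Watanabe \cite{HW}.
In index 2, Alexeev and Nikulin \cite{AN} showed that $|-2K_Z|$
contains a smooth curve (the Smooth Divisor Theorem). They used this
curve to attach to $Z$ a K3 surface with an involution, and so
obtained a classification. G.~Kapustka and M.~Kapustka \cite{KK}
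combined these results with Saint-Donat's theory of projective models
of K3 surfaces \cite{SD} and found equations for $Z$. Later Nakayama
\cite{N} gave a second classification, which avoids K3 lattices. He
also describes the surfaces inside weighted projective spaces or their
products, as a consequence of his list of fundamental triplets.

The aim of this paper is a direct proof of the main theorem of
\cite{KK}, in the following form.

\begin{theo}\label{main}
Let $Z$ be a log del Pezzo surface of index $2$. Then $d=K_Z^2$ is a
positive integer, and up to isomorphism $Z$ is as follows.
\begin{enumerate}
\item[a)] For $d=1$, a hypersurface of degree $6$ in $\PP(1,1,2,3)$.
\item[b)] For $d=2$, a hypersurface of degree $8$ in $\PP(1,1,4,4)$
or of degree $4$ in $\PP(1,1,1,2)$.
\item[c)] For $d=3$, a complete intersection of type $(2,3)$ in
$\PP(1,1,1,1,2)$.
\item[d)] For $d\geq4$, a subvariety of $\PP(1^{d+1},2)$ whose ideal
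is generated by $\binom{d-1}{2}$ forms of degree $2$ and $d-2$ forms
of degree $3$. The forms of degree $2$ define a threefold containing
$Z$. This threefold is isomorphic to the cone over the second Veronese
embedding of a smooth rational normal surface scroll, or over the
fourth Veronese embedding of $\PP^2$.
\end{enumerate}
\end{theo}

In \cite{KK} the cone over the rational normal quartic is allowed as
an exception to the assertion about the threefold. We do not need this
exception (see Example \ref{quartic}).

The idea of the proof is the following. On the minimal resolution $M$
of $Z$, the pullback of $-2K_Z$ is $-2K_M-E$ for a reduced curve $E$.
The divisor $N=-K_M-E$ maps $M$ onto a line, a conic or a surface of
minimal degree, so the sections of its multiples are easy to describe.
The sections of multiples of $-K_Z$ differ from them only by poles
along $E$. Every nef divisor on $M$ has vanishing $H^1$, and therefore
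every polar part along $E$ occurs. This gives a basis of a graded ring
of $Z$, and the basis gives the equations.

The divisor $N$ is a main tool in Nakayama's work, and Lemmas
\ref{free} and \ref{cases} are in substance contained in \cite{N}. We
prove them from the beginning. The simplification lies in going from
there straight to the equations by Lemma \ref{Key}. This step replaces
the classification of triplets in \cite{N}. It also replaces the K3
covers, the analysis of their involutions and Saint-Donat's theorem of
Petri type in \cite{KK}. When $N^2>0$, the result is an unprojection
in the sense of Kustin and Miller \cite{KM} and Papadakis and Reid
\cite{PR}, though none of their theorems is needed.

Section \ref{tools} lists the standard facts that we use. Section
\ref{general} treats the divisor $N$ and the graded ring. Section
\ref{pencil} deals with $N^2=0$, which gives the hypersurfaces of
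degree 6 and 8. Section \ref{big} deals with $N^2>0$, which gives all
remaining equations at once. In Section \ref{higher} we identify the
threefold of part d) and conclude. The last section recovers the
Smooth Divisor Theorem in index 2 as an application.

\setcounter{section}{-1}
\section{Notation and basic tools}\label{tools}
Throughout, $Z$ is a log del Pezzo surface of index 2, $d=K_Z^2$, and
$\mu\colon M\to Z$ is the minimal resolution. We write $K$ for a
canonical divisor of $M$, take $K_Z=\mu_*K$, and abbreviate
$H^i(M,\OO_M(D))$ to $H^i(D)$.

Recall the following properties of quotient singularities (see
\cite[Sections 1.1, 1.2]{AN}). The exceptional curves $E_i$ of $\mu$
form a simple normal crossing divisor with negative definite
intersection matrix, and none of them is a $(-1)$-curve. We have
$K=\mu^*K_Z-\sum a_iE_i$ with $0\leq a_i<1$. If all $a_i$ vanish, the
singularities are Du Val and $K_Z$ is Cartier.

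As $Z$ has index 2, each $a_i$ is $0$ or $\frac12$, and
$E=\sum 2a_iE_i$ is a nonzero reduced curve. Put
\[ L=\mu^*(-2K_Z)=-2K-E,\qquad N=K+L=-K-E. \]
Then $L=2N+E$. The divisor $L$ is nef, $L^2=4d>0$, and an irreducible
curve $\Gamma$ has $L\cdot\Gamma=0$ exactly when $\mu$ contracts it.
The line bundle $\OO_E(L)$ is trivial, because $\mu(E)$ is finite.

Besides the Riemann--Roch, Serre duality and Bertini theorems, we use
three classical facts.
\begin{itemize}
\item[(F1)] \emph{Kawamata--Viehweg vanishing} \cite{K,V}. Let
$\Delta$ be a $\mathbb{Q}$-divisor on a smooth projective surface,
with simple normal crossing support and coefficients in $[0,1)$. If
$D$ is an integral divisor and $D-K-\Delta$ is nef and big, then
$H^i(D)=0$ for $i>0$.
\item[(F2)] Let $D$ be an effective divisor on a smooth projective
surface, with $H^1(\OO_D)=0$. Then a line bundle on $D$ is determined
by its degrees on the irreducible components of $D$ \cite{A}. (The
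exponential sequence embeds $\operatorname{Pic}D$ in
$H^2(D,\mathbb{Z})$; see \cite[II.2]{BPV}.)
\item[(F3)] \emph{Varieties of minimal degree} \cite{EH}. The ideal of
a rational normal curve of degree $e$ is generated by $\binom e2$
quadrics. An integral surface of degree $e\geq3$ spanning $\PP^{e+1}$
is a smooth rational normal scroll, the Veronese surface in $\PP^5$,
or the cone over a rational normal curve of degree $e$.
\end{itemize}

\section{General construction}\label{general}
We first study the linear system $|N|$.

\begin{lemm}\label{free}
The following hold.
\begin{itemize}
\item[1)] If $D$ is a nef divisor on $M$, then $H^1(D)=H^2(D)=0$.
\item[2)] $h^0(N)=d+1$. In particular $d$ is an integer.
\item[3)] $N$ is nef.
\item[4)] Every $D\in|N|$ has $H^1(\OO_D)=0$, and $|N|$ has no base
points.
\end{itemize}
\end{lemm}
\begin{proof}
1) The divisor $D-K-\frac12E=D+\frac12L$ is nef and big, so (F1)
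applies. Taking $D=0$, we get $H^1(\OO_M)=0$ and $\chi(\OO_M)=1$.

2) We have $N=K+L$ and $N\cdot L=\frac12(L-E)\cdot L=2d$. By (F1) and
Riemann--Roch, $h^0(N)=1+\frac12N\cdot L=d+1$.

3) Suppose that $N\cdot\Gamma<0$ for an irreducible curve $\Gamma$.
Since $|N|\neq\emptyset$, we have $\Gamma^2<0$. Moreover
\[ K\cdot\Gamma=N\cdot\Gamma-L\cdot\Gamma\leq-1-L\cdot\Gamma<0. \]
By adjunction $\Gamma$ is a $(-1)$-curve. Then $K\cdot\Gamma=-1$
forces $L\cdot\Gamma=0$, against the minimality of $\mu$.

4) Since $H^1(\OO_M)=0$, the space $H^1(\OO_D)$ embeds in $H^2(-N)$,
which is dual to $H^0(K+N)=H^0(-E)=0$.

Now fix $D\in|N|$ and $p\in D$. On each component $\Gamma$ of $D$
choose $N\cdot\Gamma\geq0$ smooth points of $D_{\mathrm{red}}$
different from $p$. Germs of curves transversal to $D_{\mathrm{red}}$
at these points cut out an effective Cartier divisor on $D$ which
misses $p$. By (F2) its line bundle is $\OO_D(N)$. So $\OO_D(N)$ has a
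section not vanishing at $p$, and this section lifts to $H^0(N)$
because $H^1(\OO_M)=0$.
\end{proof}

\begin{lemm}\label{cases}
We have one of the following cases.
\begin{itemize}
\item[(A)] $N^2=0$. Then $N\sim dF$, where $F$ is a general fibre of a
morphism $f\colon M\to\PP^1$ with connected fibres. Moreover
$E\cdot F=2$ and $\chi(\OO_E)=d\in\{1,2\}$.
\item[(B)] $N^2=d-1>0$. Then $E\cdot N=2$ and $\chi(\OO_E)=1$.
\end{itemize}
\end{lemm}
\begin{proof}
Put $k=\chi(\OO_E)$. Adjunction gives $E\cdot N=-E\cdot(K+E)=2k$, so
\[ N^2=\tfrac12N\cdot(L-E)=d-k. \]
If $N^2>0$, then $-E=K+N$ has no higher cohomology by (F1), and it has
no sections. Hence $k=\chi(\OO_M)=1$ and we are in case (B).

If $N^2=0$, then $k=d$ and $|N|$ maps $M$ onto a curve. Let $f$ be the
fibration in the Stein factorization of this map. Its base is $\PP^1$,
since $H^1(\OO_M)=0$. From $h^0(N)=d+1$ we get $N\sim dF$, and so
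$E\cdot F=2$. Each connected component $E'$ of $E$ satisfies
\[ 2d\,F\cdot E'=(L-E)\cdot E'=-(E')^2>0. \]
Thus the reduced curve $E$ has at most two connected components, and
$d=\chi(\OO_E)\leq h^0(\OO_E)\leq2$.
\end{proof}

\begin{constr}
In case (A) choose $K$ so that $N=dF$ as divisors, and put $H=F$,
$w=2d$. In case (B) put $H=N$, $w=2$. In both cases $|H|$ has no base
points and
\[ L=wH+E. \]
Regard each $H^0(D)$ as a space of rational functions on $M$, and
define graded rings
\[
R=\bigoplus_{n\geq0}H^0\bigl(nH+\lfloor n/w\rfloor E\bigr),\qquad
B=\bigoplus_{n\geq0}H^0(nH),
\]
\[ G=\bigoplus_{n\geq0}H^0\bigl(E,\OO_E(nH)\bigr). \]
The ring $R$ is a domain, $B$ is a subring of $R$, and restriction to
$E$ is a homomorphism $B\to G$. Since
$R_{wb}=H^0(bL)=H^0(Z,\OO_Z(-2bK_Z))$ and $-K_Z$ is ample, we have
\[ Z\cong\Proj R. \]
\end{constr}

It is therefore enough to find generators and relations of $R$. The
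next lemma expresses $R$ through $B$ and $G$.

\begin{lemm}\label{Key}
There is a section $y\in H^0(L)=R_w$ of $\OO_M(L)$ without zeros on
$E$. For every $a\geq0$ the map
\[ \rho\colon H^0(aH+L)\longrightarrow G_a,\qquad u\mapsto(u/y)|_E, \]
is surjective. Let $W_a\subset H^0(aH+L)\subset R_{a+w}$ be any
subspace mapped by $\rho$ isomorphically onto $G_a$, and let
$W=\bigoplus_{a\geq0}W_a$. Then
\begin{equation}\label{basis}
R=B\oplus W\oplus yW\oplus y^2W\oplus\cdots.
\end{equation}
\end{lemm}
\begin{proof}
For $a\geq0$ and $b\geq1$ the divisor $aH+bL-E=(a+w)H+(b-1)L$ is nef.
By Lemma \ref{free} the sequence
\begin{equation}\label{seq}
0\to H^0(aH+bL-E)\to H^0(aH+bL)\to H^0\bigl(\OO_E(aH+bL)\bigr)\to0
\end{equation}
is exact. With $a=0$ and $b=1$, it lifts a trivialization of
$\OO_E(L)$ to the required section $y$. Division by $y^b$ identifies
the last term of \eqref{seq} with $G_a$. In particular $\rho$ is
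surjective, and $y^{b-1}W_a$ maps isomorphically onto that term.
Writing $n=a+wb$, we obtain
\[ H^0(nH+bE)=H^0\bigl(nH+(b-1)E\bigr)\oplus y^{b-1}W_{n-wb}. \]
For fixed $n$ and $b=1,\dots,\lfloor n/w\rfloor$, these equalities
give \eqref{basis} in degree $n$.
\end{proof}

\section{Del Pezzo surfaces with $N^2=0$}\label{pencil}
In this section we are in case (A). Thus $d$ is 1 or 2, and
$B=\CC[s,t]$, where $s,t$ are coordinates on the base of $f$.

\begin{thm}\label{thmA}
If $N^2=0$, then $Z$ is isomorphic to a hypersurface
\[ z^2=h(s,t,y) \]
of degree $2d+4$ in $\PP(1,1,2d,d+2)$, with coordinates $s,t,y,z$.
\end{thm}

We begin by computing $G$.

\begin{lemm}\label{GA}
The $B$-module $G$ is free, with a basis $1,\zeta$ where
$\zeta\in G_{2-d}$.
\end{lemm}
\begin{proof}
We claim that $H^1(\OO_E(aF))=0$ for $a\geq1-d$. Note that such an $a$
is at least $-1$. We have $H^1(aF)=0$ for $a\geq0$ by Lemma
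\ref{free}. The same holds for $a=-1$, because $F$ is smooth and
connected and $H^1(\OO_M)=0$. Moreover $H^2(aF-E)$ is dual to
$H^0(-(a+d)F)=0$. The claim follows from the restriction sequence of
$E$. By Riemann--Roch on $E$,
\[ \dim G_a=2a+d\qquad(a\geq0). \]

Next we use Castelnuovo's pencil trick. The sections $s,t$ give an
exact sequence
\[ 0\to\OO_E((a-1)F)\to\OO_E(aF)^{\oplus2}\to\OO_E((a+1)F)\to0, \]
so by the claim $G_{a+1}=sG_a+tG_a$ for $a\geq2-d$.

The map $B\to G$ is injective, since $f(E)=\PP^1$. Hence
$\dim G_a/B_a=a+d-1$, which is 0 for $0\leq a<2-d$ and 1 for $a=2-d$.
It follows that $G=B+B\zeta$ for any
$\zeta\in G_{2-d}\setminus B_{2-d}$. There is no relation between $1$
and $\zeta$, because $\dim B_a+\dim B_{a+d-2}=2a+d=\dim G_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Choose $z\in H^0((2-d)F+L)\subset R_{d+2}$ with $\rho(z)=\zeta$. By
Lemma \ref{GA} we may take $W=By\oplus Bz$ in Lemma \ref{Key}. Then
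\eqref{basis} says that the monomials
\[ s^it^jy^b,\qquad s^it^jy^bz\qquad(i,j,b\geq0) \]
form a basis of $R$. In other words $\CC[s,t,y]$ is a polynomial ring,
and $R$ is a free module over it with basis $1,z$. So $R$ is generated
by $s,t,y,z$ with a single relation $z^2=pz+q$, of degree $2d+4$,
where $p,q\in\CC[s,t,y]$. It remains to replace $z$ by $z-p/2$.
\end{proof}

\section{Del Pezzo surfaces with $N^2>0$}\label{big}
In this section we are in case (B), so $d\geq2$. Let
$P=\operatorname{Sym}B_1$. It is a polynomial ring in $d+1$ variables
of degree 1. Denote by $I\subset J$ the kernels of $P\to B$ and
$P\to G$.

\begin{thm}\label{thmB}
If $N^2>0$, then $Z$ embeds in $\PP(1^{d+1},2)=\Proj P[Y]$, where
$\deg Y=2$. For a suitable basis $x_0,\dots,x_d$ of $B_1$, its ideal
is generated as follows.
\begin{itemize}
\item[1)] For $d=2$, by one element $Yq-h$, where $q\in P_2$ and
$h\in P_4$.
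\item[2)] For $d\geq3$, by $\binom{d-1}2$ quadrics generating $I$,
together with elements
\[ Yx_3-h_3,\ \dots,\ Yx_d-h_d,\qquad h_i\in P_3. \]
\end{itemize}
\end{thm}

We first compute $B$ and $G$. For $B$ we use the classical passage to
a hyperplane section.

\begin{lemm}\label{BB}
We have $B=P/I$, and $I$ is generated by $\binom{d-1}2$ quadrics. The
surface $S=\Proj B\subset\PP^d$ is integral, spans $\PP^d$ and has
degree $d-1$.
\end{lemm}
\begin{proof}
Let $x\in B_1$ be general and let $D\in|N|$ be its divisor of zeros.
Since $|N|$ has no base points and $N^2>0$, the curve $D$ is smooth
and irreducible by Bertini's theorem. By Lemma \ref{free},
$D\cong\PP^1$ and $H^1((n-1)N)=0$ for $n\geq1$. Therefore
\[ B/xB=\bigoplus_{n\geq0}H^0\bigl(\PP^1,\OO(n(d-1))\bigr). \]
This is the coordinate ring of the rational normal curve of degree
$d-1$ (a line if $d=2$). It is generated in degree 1, hence so is $B$,
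by induction on the degree. As $B$ is a domain, $I\cap xP=xI$. Thus
$I/xI$ is the ideal of this curve in $P/xP$. By (F3) it is generated
by $\binom{d-1}2$ quadrics. Their lifts generate $I$, again by
induction on the degree. Finally, $S$ is integral because $B$ is a
domain, it spans $\PP^d$ because $I_1=0$, and it has the degree of its
hyperplane section.
\end{proof}

\begin{lemm}\label{GB}
We have $G=P/J$. There are a basis $x_0,\dots,x_d$ of $B_1$ and a
nonzero quadratic form $q(x_0,x_1,x_2)$ such that
$J=(q,x_3,\dots,x_d)$. If $d\geq3$, then also $J=I+(x_3,\dots,x_d)$.
\end{lemm}
\begin{proof}
For $a\geq0$ the divisor $aN-E=K+(a+1)N$ has no higher cohomology, by
(F1). Also $H^1(aN)=0$. Hence $B_a\to G_a$ is surjective and
$H^1(\OO_E(aN))=0$. So $G=P/J$ and
\[ \dim G_a=aE\cdot N+\chi(\OO_E)=2a+1. \]
As $\dim G_1=3$, we can choose the basis so that $x_3,\dots,x_d$ span
$J_1$. Then $G$ is a quotient of $\CC[x_0,x_1,x_2]$. As $\dim G_2=5$,
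the kernel contains a quadratic form $q\neq0$. The ring
$\CC[x_0,x_1,x_2]/(q)$ also has dimension $2a+1$ in degree $a$, so it
equals $G$.

Let $d\geq3$. The integral surface $S$ spans $\PP^d$, so it does not
contain the plane $x_3=\dots=x_d=0$. Hence one of the quadrics
generating $I$ is nonzero modulo $(x_3,\dots,x_d)$. This quadric lies
in $J$, so it is congruent to a nonzero scalar multiple of $q$. This
gives $q\in I+(x_3,\dots,x_d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Choose a graded subspace $U\subset P$ with $P=U\oplus J$. It maps
injectively to $B$ and isomorphically onto $G$. So we may take $W=yU$
in Lemma \ref{Key}, and
\begin{equation}\label{basisB}
R=B\oplus yU\oplus y^2U\oplus\cdots.
\end{equation}
Hence the homomorphism $P[Y]\to R$, $Y\mapsto y$, is surjective. This
gives the embedding.

By Lemma \ref{GB}, the ideal $J$ is generated by $I$ and by forms
$g_i$, namely $q$ if $d=2$, and $x_3,\dots,x_d$ if $d\geq3$. Let
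$a=\deg g_i$. The image of $g_i$ in $B$ lies in $H^0(aN-E)$, while
$y\in H^0(2N+E)$. Therefore
\[ yg_i\in H^0((a+2)N)=B_{a+2}, \]
and $yg_i$ is the image of some $h_i\in P_{a+2}$. Let
$\mathfrak a\subset P[Y]$ be the ideal generated by $I$ and the
elements $Yg_i-h_i$. It lies in the kernel of $P[Y]\to R$.

For the opposite inclusion, observe that $YJ\subset P+\mathfrak a$.
Thus for $b\geq1$
\[ Y^bP\subset Y^bU+Y^{b-1}P+\mathfrak a. \]
Starting from the highest power of $Y$, we can reduce any element of
$P[Y]$ modulo $\mathfrak a$ to the form $p+\sum_{b\geq1}Y^bu_b$, with
$p\in P$ and $u_b\in U$. If this maps to zero in $R$, then by
\eqref{basisB} all $u_b$ vanish and $p\in I$. So the kernel is
$\mathfrak a$. The generators of $I$ are given by Lemma \ref{BB}; in
particular $I=0$ for $d=2$.
\end{proof}

\begin{rem}
The ideal $J$ defines a plane conic on the surface $S$ of minimal
degree. In the language of \cite{PR}, Theorem \ref{thmB} says that $Z$
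is the unprojection of this conic in $S$.
\end{rem}

\section{Higher degree cases}\label{higher}
Let now $d\geq4$. By Lemma \ref{cases} we are in case (B), and we keep
the notation of Section \ref{big}. Let $T\subset\PP(1^{d+1},2)$ be the
subscheme defined by the equations of degree 2 of $Z$.

\begin{thm}\label{cone}
The surface $S$ is a smooth rational normal scroll or the Veronese
surface. The scheme $T$ is isomorphic to the projective cone over the
second Veronese embedding of $S$.
\end{thm}
\begin{proof}
By Lemma \ref{BB} and (F3), for the first assertion we only have to
exclude that $S$ is the cone over a rational normal curve of degree
$d-1$. Suppose it is. The morphism $M\to S$ given by $|N|$ is
birational, since $\deg S=N^2$. So it factors through the minimal
resolution $\mathbb F_{d-1}$ of $S$. The strict transform
$\Gamma\subset M$ of the negative section is a smooth rational curve
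with $\Gamma^2\leq1-d\leq-3$, whence $K\cdot\Gamma\geq1$. But
$N\cdot\Gamma=0$, so $K\cdot\Gamma=-L\cdot\Gamma\leq0$. This is a
contradiction.

By Theorem \ref{thmB} we have $T=\Proj B[Y]$. Passing to the subring
of elements of even degree does not change $\Proj$. That subring is
$\bigl(\bigoplus_nB_{2n}\bigr)[Y]$. After halving the degrees, it is
the coordinate ring of the cone over the second Veronese embedding
of~$S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The number $d$ is a positive integer by Lemma \ref{free}. By Lemma
\ref{cases}, we have $N^2=0$ if $d=1$, and $N^2>0$ if $d\geq3$.
Theorem \ref{thmA} gives a) and the first alternative of b). Theorem
\ref{thmB} gives the second alternative of b), part c), and the
equations in d). The rest of d) is Theorem \ref{cone}, because the
second Veronese embedding of the Veronese surface is the fourth
Veronese embedding of $\PP^2$.
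\end{proof}

\begin{ex}\label{quartic}
The cone over the rational normal quartic is $Z=\PP(1,1,4)$, with
coordinates $s,t,v$. Here $\OO_Z(-K_Z)=\OO(6)$ and $d=9$. We can take
\[ (x_0,x_1,x_2)=(vs^2,vst,vt^2),\quad
(x_3,\dots,x_9)=(s^6,s^5t,\dots,t^6),\quad y=v^3. \]
Then $S\subset\PP^9$ is the smooth scroll of type $(2,6)$, and each of
$yx_3,\dots,yx_9$ is a cubic monomial in $x_0,x_1,x_2$.
\end{ex}

\section{Application}
The construction also gives short proofs of two known results on
$|-2K_Z|$. The first is the Smooth Divisor Theorem of \cite{AN} in
index 2, which is the starting point of the approach by K3 surfaces.
The second is proved in \cite{KK}.

\begin{cor}
Let $Z$ be a log del Pezzo surface of index $2$.
\begin{itemize}
\item[1)] The system $|-2K_Z|$ has no base points, and its general
member is a smooth curve disjoint from the singular points of $Z$.
\item[2)] If $K_Z^2\geq2$, then $-2K_Z$ is very ample.
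\end{itemize}
\end{cor}
\begin{proof}
The subsystem $|wH|+E$ of $|L|$ has no base points outside $E$, and
the section $y$ has no zeros on $E$. Together with Bertini's theorem
this proves 1). If $d\geq2$, the generators of $R$ found in Sections
\ref{pencil} and \ref{big} all have degree 1 or $w$. Hence
$\bigoplus_bR_{wb}$ is generated by $R_w$, which proves 2).
\end{proof}

\begin{thebibliography}{BPV}
\bibitem[AN]{AN} V. Alexeev, V. Nikulin, Classification of log del
Pezzo surfaces of index $\leq2$, arXiv:math/0406536.

\bibitem[A]{A} M. Artin, Some numerical criteria for contractability
of curves on algebraic surfaces, Amer. J. Math. 84 (1962), 485--496.

\bibitem[BPV]{BPV} W. Barth, C. Peters, A. Van de Ven, Compact complex
surfaces, Springer, Berlin, 1984.

\bibitem[D]{D} M. Demazure, Surfaces de del Pezzo, in S\'eminaire sur
les singularit\'es des surfaces, Lecture Notes in Math. 777, Springer,
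Berlin, 1980.

\bibitem[DV]{DV} P. Du Val, On isolated singularities of surfaces
which do not affect the conditions of adjunction I--III, Proc.
Cambridge Philos. Soc. 30 (1934), 453--465, 483--491.

\bibitem[EH]{EH} D. Eisenbud, J. Harris, On varieties of minimal
degree (a centennial account), in Algebraic geometry, Bowdoin 1985,
Proc. Sympos. Pure Math. 46, Part 1, Amer. Math. Soc., 1987, 3--13.

\bibitem[HW]{HW} F. Hidaka, K. Watanabe, Normal Gorenstein surfaces
with ample anti-canonical divisor, Tokyo J. Math. 4 (1981), 319--330.

\bibitem[KK]{KK} G. Kapustka, M. Kapustka, Equations of log del Pezzo
surfaces of index $\leq2$, arXiv:math/0512527.

\bibitem[K]{K} Y. Kawamata, A generalization of Kodaira--Ramanujam's
vanishing theorem, Math. Ann. 261 (1982), 43--46.

\bibitem[KM]{KM} A. Kustin, M. Miller, Constructing big Gorenstein
ideals from small ones, J. Algebra 85 (1983), 303--322.

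\bibitem[N]{N} N. Nakayama, Classification of log del Pezzo surfaces
of index two, J. Math. Sci. Univ. Tokyo 14 (2007), 293--498.

\bibitem[PR]{PR} S. Papadakis, M. Reid, Kustin--Miller unprojection
without complexes, J. Algebraic Geom. 13 (2004), 563--577;
arXiv:math/0011094.

\bibitem[SD]{SD} B. Saint-Donat, Projective models of K3 surfaces,
Amer. J. Math. 96 (1974), 602--639.

\bibitem[V]{V} E. Viehweg, Vanishing theorems, J. Reine Angew. Math.
335 (1982), 1--8.
\end{thebibliography}
\end{document}
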